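\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nn}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Aut}{Aut}
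\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Higher torsion and free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Waldhausen's algebraic $K$-theory of spaces is the limit of $K$-theories built from automorphisms of free nilpotent groups, and that it can be computed from wedges of $2$-spheres without any suspension. As a consequence the linear higher torsion of a bundle of $h$-cobordisms is the first term of a tower of torsion invariants which classifies such bundles stably. We also identify the stable integral homology of automorphism groups of free nilpotent groups, and its analog for free pro-$p$ groups.
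\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Whitehead torsion turns the classification of $h$-cobordisms into a question about invertible matrices. Higher torsion invariants carry this idea over to families of manifolds. They were constructed by Igusa and Klein \cite{IgBook}, by Bismut and Lott \cite{BL}, and by Dwyer, Weiss and Williams \cite{DWW}. Badzioch, Dorabia{\l}a, Klein and Williams \cite{BDKW} proved that for unipotent bundles the first and the last construction give proportional cohomology classes. All these invariants are linear: they replace the fibers of a bundle by chain complexes.

Linear invariants do not classify families. By \cite{WJR} the stable space of $h$-cobordisms $\HH(N)$ of a compact smooth manifold $N$ is the homotopy fiber of the unit map $Q(N_+)\to A(N)$, where $A(N)$ is Waldhausen's $K$-theory of $N$. Passing to chain complexes replaces $A(N)$ by the $K$-theory of a ring, and in general this loses information already for families over a circle \cite{HW}. One would like to know what algebra should take the place of matrices, so that nothing is lost.

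The space $A(\ast)$ is defined by a double limit,
\begin{equation}\label{A EQ}
A(\ast)\simeq \Z\times \hocolim_{m,\,n}\, B\hAut_\ast\big(\textstyle\bigvee_n S^m\big)^+ .
\end{equation}
For $m=1$ the monoid on the right is the automorphism group of the free group $F_n$. Galatius \cite{Gal} showed that this group yields $Q(S^0)$ rather than $A(\ast)$. Abelianizing $F_n$ yields $K(\Z)$, which is not $A(\ast)$ either. Between these two lie the quotients $F_n/\gamma_{c+1}$ by the lower central series. Szymik proved that their automorphism groups are homologically stable \cite{Sz14}, and that their stable rational homology is that of $\GL(\Z)$ \cite{Sz19}. The resulting tower of $K$-theories was studied by Bohmann and Szymik \cite{BS}. To our knowledge its terms have not been identified for any $c\geq 2$.

Our main result identifies them, and shows that the tower converges to $A$-theory. For a group $\pi$ let $F_n[\pi]$ be the free group on the $\pi$-set $\pi\times\{1,\dots,n\}$, and put
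$$\Gamma_c(\pi)=\colim_n\, \Aut_\pi\big(F_n[\pi]/\gamma_{c+1}\big).$$
Thus $\Gamma_1(\pi)=\GL(\Z[\pi])$. Let $r(c)=\lceil \log_2(c+1)\rceil$.

\begin{theorem}[cf. Theorems \ref{MAIN THM} and \ref{COMP THM}]\label{INT NIL THM}
For every group $\pi$ there are $(r(c)+1)$-connected maps $A(B\pi)\to \Z\times B\Gamma_c(\pi)^+$, compatible as $c$ varies. In particular
$$A(B\pi)\simeq \holim_c\ \Z\times B\Gamma_c(\pi)^+ .$$
Each term of the tower is the $K$-theory of free modules over a ring spectrum $\Sph_c(\pi)$, described in (\ref{RING NN}).
\end{theorem}

For the trivial group this says that the stable homology of $\Aut(F_n/\gamma_{c+1})$ in degree $j$ is the homology of a component of $A(\ast)$ as soon as $c\geq 2^{j-1}$. The same argument shows that one of the two limits in (\ref{A EQ}) can be omitted.

\begin{theorem}[cf. Theorem \ref{COMP THM}]\label{INT SPH THM}
For every simplicial group $G$ and every fixed $m\geq 2$ the suspension maps induce an equivalence
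$$\Z\times\hocolim_n\, B\hAut^G_\ast\big(G_+\wedge\textstyle\bigvee_n S^m\big)^+\ \xrightarrow{\ \simeq\ }\ A(BG).$$
\end{theorem}

Freudenthal's theorem gives this only in a range of degrees growing with $m$. By the theorem of Galatius it is false for $m=1$.

Theorem \ref{INT NIL THM} answers the question raised above. For each $c$ we define a Whitehead space $\Wh_c(N)$ and a \emph{nilpotent torsion} $\tau_c\colon \HH(N)\to \Wh_c(N)$. If $N$ is aspherical with fundamental group $\pi$ then $\Wh_c(N)$ is the homotopy fiber of
$$B(\Sigma_\infty\wr\pi)^+\longrightarrow B\Gamma_c(\pi)^+ ,$$
so it is defined by a homomorphism of discrete groups. The space $\Wh_1(N)$ maps to the Whitehead space in which the smooth torsion of \cite{BDKW} takes its values.

\begin{theorem}[cf. Theorem \ref{TORSION THM}]
Over a finite complex of dimension $b$, bundles of $h$-cobordisms on a compact connected smooth manifold are classified stably by their nilpotent torsion $\tau_c$, for any $c\geq 2^b$.
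\end{theorem}

Our method also applies to the Zassenhaus series $D_cF_n$ at a prime $p$. The groups $F_n/D_{c+1}$ are finite $p$-groups, and the inverse limit of their automorphism groups is the automorphism group of the free pro-$p$ group of rank $n$. Put $\Gamma_c^{(p)}=\colim_n\Aut(F_n/D_{c+1})$. We obtain a pro-$p$ counterpart of the theorem of Galatius.

\begin{theorem}[cf. Theorem \ref{PROP THM}]
For every prime $p$ there is an isomorphism
$$\colim_c\, H^\ast(\Gamma_c^{(p)};\Fp)\ \cong\ H^\ast\big(Q_0(S^0)\times \Omega^\infty_0\Sigma\,\mathbb{CP}^\infty_{-1};\ \Fp\big).$$
\end{theorem}

Here $\mathbb{CP}^\infty_{-1}$ is the spectrum which describes the stable mapping class group \cite{MW}. In all these statements the rank $n$ tends to infinity first. We make no claim about a fixed rank as $c$ grows.

The proofs rest on one observation. The $c$-th layer of the automorphism group is $\Hom(U,L_cU)$, where $U$ is the abelianization and $L_c$ is a Lie functor. Suspension changes this layer by terms that involve $U$ covariantly more often than contravariantly, and such terms are invisible in the stable homology of general linear groups.

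Rationally this is a weight argument of the kind used by Szymik \cite{Sz19}. Similar arguments for wedges of spheres, with small primes inverted, occur in the work of Krannich \cite{Kr}. Integrally the argument fails on the level of homology groups of the layers, because $L_c$ has nonzero stable derived functors. It can be carried out on the level of spectra, and the terms which survive are those that build up the sphere spectrum. The main tools are Scorichenko's theorem \cite{FP}, a vanishing argument going back to Pirashvili \cite{Pir}, and the convergence theorem of Curtis \cite{Cur}.

\begin{nn}{\bf Organization of the paper.}
Section \ref{GL SEC} recalls Scorichenko's theorem and derives the vanishing criterion that we need. In Section \ref{K SEC} we define the nilpotent $K$-theories and state the main result precisely (Theorem \ref{MAIN THM}). It is proved in Section \ref{SUSP SEC}. Section \ref{COMP SEC} contains the comparison with $A$-theory, and Section \ref{TORSION SEC} the application to bundles. Free pro-$p$ groups are treated in Section \ref{PROP SEC}. The Appendix describes a filtration used in Section \ref{GL SEC}.
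\end{nn}

\begin{nn}{\bf Terminology and notation.}\newline
$\bullet$ $Q(X)=\Omega^\infty\Sigma^\infty X$. A subscript $0$ denotes the base point component. For connected $X$ we use the version of $A(X)$ with $\pi_0A(X)=\Z$.\newline
$\bullet$ A spectrum is \emph{connected} if its homotopy groups vanish in degrees $\leq 0$.\newline
$\bullet$ A \emph{local system} on a space $Y$ is a parametrized spectrum $\bC$ over $Y$. We write $H_\ast(Y;\bC)$ for the homotopy groups of $\hocolim_Y\bC$. A \emph{torsor} under a connected local system $\bD$ is a fibration $Y'\to Y$ with a fiberwise action of $\Omega^\infty\bD$ making each fiber a principal homogeneous space.\newline
$\bullet$ We use the simplicial spheres $S^1=\Delta^1/\partial\Delta^1$ and $S^k=(S^1)^{\wedge k}$.
\end{nn}

\section{Stable homology of general linear groups}\label{GL SEC}

In this section $R$ is a ring and $\PP$ is the category of finitely generated free $R$-modules. A functor $T$ from $\PP$ to abelian groups is \emph{reduced} if $T(0)=0$. Its cross effect $\cre_qT(U_1,\dots,U_q)$ is the direct summand of $T(\bigoplus U_i)$ killed by each projection that omits one summand. The functor is \emph{polynomial} if $\cre_qT=0$ for some $q$.

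\begin{definition}
A functor $\Phi\colon(\PP^{op})^j\times\PP^l\to \mathrm{Ab}$ has \emph{type $(j,l)$} if it is additive in each of the first $j$ variables, and reduced and polynomial of bounded degree in each of the last $l$ variables. The \emph{excess} of $\Phi$ is $l-j$.
\end{definition}

For any functor $\Phi$ of several variables let $\Phi_\infty=\colim_n\Phi(R^n,\dots,R^n)$. The colimit is formed using the inclusion $R^n\to R^{n+1}$ in the covariant variables and the projection $R^{n+1}\to R^n$ in the contravariant ones. It is a $\GL(R)$-module.

\begin{theorem}[Scorichenko, see \cite{FP}]\label{SCO THM}
Let $\Psi$ be the homotopy fiber of $B\GL(R)\to B\GL(R)^+$. If $B\colon\PP^{op}\times\PP\to\mathrm{Ab}$ is polynomial in each variable, then $H_\ast(\Psi;B_\infty)$ is isomorphic to the Hochschild homology $HH_\ast(\PP;B)$ of the category $\PP$.
\end{theorem}

In \cite{FP} this is stated for projective modules. Passing to the idempotent completion changes neither side.

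\begin{corollary}\label{VANISH COR}
If $\Phi$ has positive excess then $H_\ast(\GL(R);\Phi_\infty)=0$.
\end{corollary}

\begin{proof}
Let $\Phi$ have type $(j,l)$, and put $B(U',U)=\Phi(U',\dots,U';U,\dots,U)$. By Theorem \ref{SCO THM} and the Serre spectral sequence it suffices to show that $HH_\ast(\PP;B)=0$.

The sum $\oplus\colon\PP^l\to\PP$ and the diagonal $\Delta\colon\PP\to\PP^l$ are adjoint. Hence for any functor $C$ on $\PP^{op}\times\PP^l$ we have
$$HH_\ast(\PP;C(-,\Delta-))\cong HH_\ast(\PP^l;C(\oplus-,-)).$$
Indeed, on the projective generator $\Z\Hom(-,U)\otimes\Z\Hom(W,-)$ both sides are $\Z\Hom(\oplus W,U)$, concentrated in degree $0$. Using additivity of $\Phi$ in the contravariant variables we obtain
$$HH_\ast(\PP;B)\cong\bigoplus_{f}HH_\ast\big(\PP^l;\ \Phi(U'_{f(1)},\dots,U'_{f(j)};U_1,\dots,U_l)\big),$$
where $f$ runs over all maps $\{1,\dots,j\}\to\{1,\dots,l\}$.

Since $j<l$, each $f$ misses some index $i$. The corresponding coefficient functor is constant in $U_i'$ and reduced in $U_i$. Its Hochschild homology over the $i$-th factor of $\PP^l$ is the derived colimit of a reduced functor over a category with terminal object $0$, so it is zero. The spectral sequence of a product of categories shows that each summand vanishes.
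\end{proof}

\begin{nn}{\bf Excess of local systems.}\label{EXCESS NN}
Let $Y$ be a space with a map to $B\GL(R)$. For $e\geq0$ let $\VV_e(Y)$ be the smallest class of connective local systems on $Y$ such that:
\begin{itemize}
\item[(a)] it contains the Eilenberg--MacLane systems $\Sigma^iH\Phi_\infty$ for all $i\geq0$ and all $\Phi$ of excess at least $e$;
\item[(b)] it is closed under homotopy colimits and extensions;
\item[(c)] it contains $\bC$ whenever, for every $s$, there is an $s$-connected map from $\bC$ to a member of the class.
\end{itemize}
These classes are preserved by pullback. Postnikov towers show that a connective $\bC$ lies in $\VV_e(Y)$ if each $\pi_i\bC$ has the form $\Phi_\infty$ with $\Phi$ of excess at least $e$. Furthermore
\begin{equation}\label{SMASH EQ}
\VV_e(Y)\wedge\VV_{e'}(Y)\subseteq\VV_{e+e'}(Y).
\end{equation}
To see this, note that smashing with a connective local system respects the operations in (b) and (c), so it suffices to consider generators. If $\Phi$ and $\Phi'$ have types $(j,l)$ and $(j',l')$, then $\pi_i(H\Phi\wedge H\Phi')$ has type $(j+j',l+l')$. This is because cross effects are natural direct summands, and so commute with smash products and homotopy groups.
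\end{nn}

\begin{definition}
A space $Y$ over $B\GL(R)$ is \emph{tame} if $H_\ast(Y;\Phi_\infty)=0$ for every $\Phi$ of positive excess.
\end{definition}

By Corollary \ref{VANISH COR} the space $B\GL(R)$ is tame. The functor $\hocolim_Y$ preserves colimits, extensions and connectivity. Therefore, if $Y$ is tame, then $H_\ast(Y;\bC)=0$ for all $\bC\in\VV_1(Y)$.

\begin{proposition}\label{TAME PROP}
Let $Y$ be tame, and let $Y'\to Y$ be a torsor under a connected local system $\bD$.
\begin{itemize}
\item[(i)] If $\bD\in\VV_0(Y)$ then $Y'$ is tame.
\item[(ii)] If $\bD\in\VV_1(Y)$ then $Y'\to Y$ induces an isomorphism on integral homology.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\bT$ be the local system whose fibers are $\Sigma^\infty_+$ of the fibers of $Y'\to Y$. Then $H_\ast(Y';\bC)=H_\ast(Y;\bC\wedge\bT)$ for every local system $\bC$ on $Y$. By Lemma \ref{TORSOR LEMMA} there is a filtration $\bT=\bT^0\leftarrow\bT^1\leftarrow\cdots$ such that $\bT^i$ is $(i-1)$-connected and
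$$\bT^i/\bT^{i+1}\simeq(\bD^{\wedge i})_{h\Sigma_i}.$$

(i) Let $\Phi$ have positive excess. By (\ref{SMASH EQ}) and (b), each $H\Phi_\infty\wedge\bT/\bT^i$ lies in $\VV_1(Y)$. By (c) so does $H\Phi_\infty\wedge\bT$, and hence its homology vanishes.

(ii) Now $(\bD^{\wedge i})_{h\Sigma_i}\in\VV_1(Y)$ for $i\geq1$, and the constant system $H\Z$ has type $(0,0)$. The same argument gives $H\Z\wedge\bT^1\in\VV_1(Y)$. The homology of this local system is $H_{\ast+1}(Y,Y';\Z)$.
\end{proof}

\section{Nilpotent $K$-theories}\label{K SEC}

\begin{nn}{\bf Central series.}\label{SERIES NN}
We treat two cases at once. Let $\Lambda$ be $\Z$ or $\Fp$. For a group $V$ let $\gamma_cV$ denote the lower central series if $\Lambda=\Z$, and the Zassenhaus series $D_cV$ if $\Lambda=\Fp$. In both cases $\gamma_cV/\gamma_{c+1}V$ is a $\Lambda$-module, central in $V/\gamma_{c+1}V$. For free $V$ there is a natural isomorphism
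$$\gamma_cV/\gamma_{c+1}V\cong L_c(V/\gamma_2V),$$
where $L_c$ is the degree $c$ part of the free Lie ring, respectively of the free restricted Lie algebra \cite{Laz}. The functor $L_c$ is a subfunctor of the $c$-th tensor power, so it is reduced and polynomial. When $\Lambda=\Z$ we also allow $c=\infty$, in which case no quotient is taken.
\end{nn}

\begin{nn}{\bf Free objects.}
Fix a simplicial group $G$, and put $\pi=\pi_0G$ and $R=\Lambda[\pi]$. Consider the simplicial model category of simplicial groups $V$ with a $G$-action and with $\gamma_{c+1}V=1$. The free object on a pointed simplicial set $Y$ is
$$V_c(Y)=F(G_+\wedge Y)/\gamma_{c+1},$$
where $F$ is the degreewise free group with the base point set equal to $1$. This object is cofibrant and fibrant. We have $\Map(V_c(Y),W)=\Map_\ast(Y,W)$ and $V_c(Y)\otimes S^1=V_c(Y\wedge S^1)$.

Let $V_c^{n,k}=V_c(\bigvee_nS^k)$, and let $E_c^{n,k}\subseteq\End(V_c^{n,k})$ be the grouplike simplicial monoid of weak equivalences. Taking the coproduct with an identity map gives inclusions $E_c^{n,k}\subseteq E_c^{n+1,k}$.
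\end{nn}

\begin{definition}
Let $X_c^k=\colim_nBE_c^{n,k}$. The infinite loop space $\KK_c^k(G)$ is the group completion of $\coprod_nBE_c^{n,k}$ with respect to coproducts.
\end{definition}

By the group completion theorem \cite{MS,RW} we have $\KK_c^k(G)\simeq\Z\times(X_c^k)^+$. If $G=\pi$ is discrete then $E_c^{n,0}$ is the discrete group $\Aut_\pi(F_n[\pi]/\gamma_{c+1})$.

Dividing by $\gamma_c$ and tensoring with $S^1$ are simplicial functors which preserve coproducts and commute with one another. They induce maps
$$X_c^k\to X_{c-1}^k\qquad\text{and}\qquad\sigma\colon X_c^k\to X_c^{k+1},$$
and corresponding infinite loop maps of the spaces $\KK_c^k(G)$. We put $\KK_c^\infty(G)=\hocolim_k\KK_c^k(G)$.

\begin{nn}{\bf The ring spectra $\Sph_c(G)$.}\label{RING NN}
Let $\Sph_c(G)$ be the endomorphism ring spectrum of the suspension spectrum of $V_c^{1,0}$. Its $k$-th space is $V_c(S^k)$. For trivial $G$ these ring spectra are instances of Schwede's construction \cite{Sch}. We have $\Sph_1(G)=H\Lambda\wedge G_+$ and $\Sph_\infty(G)=\Sph\wedge G_+$. Since the objects $V_c^{n,0}$ are compact, $\hocolim_kE_c^{n,k}\simeq\GL_n(\Sph_c(G))$. Thus
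$$\KK_c^\infty(G)\simeq\Z\times B\GL(\Sph_c(G))^+ .$$
\end{nn}

We can now state the main result.

\begin{theorem}\label{MAIN THM}
Let $1\leq c<\infty$ and $k\geq0$. The map $\sigma\colon X_c^k\to X_c^{k+1}$ induces an isomorphism on integral homology. Consequently
$$\KK_c^0(G)\simeq\KK_c^1(G)\simeq\dots\simeq\Z\times B\GL(\Sph_c(G))^+ .$$
\end{theorem}

The second statement follows from the first, because a homology isomorphism of connected infinite loop spaces is an equivalence.

\section{The suspension theorem}\label{SUSP SEC}

In this section we prove Theorem \ref{MAIN THM}. We first describe the effect of suspension on a Lie functor, and then show that the spaces $X_c^k$ form a tower of torsors.

\begin{nn}{\bf The skeleton filtration.}\label{SKEL NN}
Let $L$ be a reduced functor from free $\Lambda$-modules to abelian groups. We apply it degreewise to a degreewise free simplicial $\Lambda$-module $U$. Then $L(U\otimes S^1)$ is the diagonal of the bisimplicial group $[q]\mapsto L(U^{\oplus q})$. The skeleta in the direction of $q$ give a natural filtration $0=\sk_0\subseteq\sk_1\subseteq\cdots$ of $L(U\otimes S^1)$ with
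\begin{equation}\label{SKEL EQ}
\sk_q/\sk_{q-1}=\cre_qL(U,\dots,U)\otimes(\Delta^q/\partial\Delta^q).
\end{equation}
It is finite if $L$ is polynomial. The inclusion of $\sk_1=L(U)\otimes S^1$ is the assembly map.

By induction on $k$, formula (\ref{SKEL EQ}) shows that $L(U\otimes S^k)$ is $(k-1)$-connected for every reduced $L$. Applying this in each variable separately we see that $\cre_qL(U\otimes S^k,\dots,U\otimes S^k)$ is $(qk-1)$-connected.
\end{nn}

The object $V_1^{n,k}$ is the $k$-fold suspension of the free $\Lambda[G]$-module of rank $n$. Suspension of $\Lambda[G]$-modules is homotopically fully faithful. So $\sigma\colon X_1^k\to X_1^{k+1}$ is an equivalence, and the homotopy category of the objects $V_1^{n,k}$ is the category $\PP$ of free $R$-modules. In particular all our spaces map compatibly to $B\GL(R)$.

\begin{lemma}\label{PREIMAGE LEMMA}
If $c<\infty$, or if $c=\infty$ and $k\geq1$, then $E_c^{n,k}$ is the preimage of $\GL_n(R)$ under the map $\End(V_c^{n,k})\to\pi_0\End(V_1^{n,k})=M_n(R)$.
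\end{lemma}

\begin{proof}
A weak equivalence has a homotopy inverse, so it maps to $\GL_n(R)$. Conversely, an endomorphism lying over $\GL_n(R)$ induces a homotopy equivalence of $V_1^{n,k}$, and hence of each $L_j(V_1^{n,k})$. For $c<\infty$ these are the quotients of a finite filtration of $V_c^{n,k}$. For $c=\infty$ and $k\geq1$ use the Whitehead theorem for connected free simplicial groups.
\end{proof}

\begin{nn}{\bf Linear extensions.}\label{LINEXT NN}
Let $2\leq c<\infty$. For fixed $n$ and $k$ write $V_c=V_c^{n,k}$. There is a central extension
$$1\to L_c(V_1)\to V_c\to V_{c-1}\to1 .$$
Consider the simplicial abelian group $M_c^{n,k}=\Map(V_1,L_c(V_1))$ of $G$-equivariant homomorphisms. It is a bimodule over $E_1^{n,k}$, which acts by weak equivalences on both sides.

For simplices $f$ of $E_c^{n,k}$ and $m$ of $M_c^{n,k}$ let $f+m$ be their pointwise product. It is a homomorphism since $L_c(V_1)$ is central, and it lies in $E_c^{n,k}$ by Lemma \ref{PREIMAGE LEMMA}. Two lifts of the same simplex of $E_{c-1}^{n,k}$ differ by a unique $m$. Since $m$ vanishes on $\gamma_2V_c$, we have
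\begin{equation}\label{LIN EQ}
(f+m)\circ(g+m')=f\circ g+(f_\ast m'+g^\ast m).
\end{equation}
The map $E_c^{n,k}\to E_{c-1}^{n,k}$ is surjective. Indeed, $\Omega^kV_c\to\Omega^kV_{c-1}$ is a fibration, and it is onto on components because $\pi_{k-1}L_c(V_1)=0$ by (\ref{SKEL NN}).

Thus $E'=E_c^{n,k}$ is a linear extension of $E=E_{c-1}^{n,k}$ by $M=M_c^{n,k}$, in the sense of \cite{BW}. The nerve of the semidirect product $E\ltimes M$ is an abelian group object over the nerve of $E$. By (\ref{LIN EQ}) it acts freely and transitively on the fibers of the map of nerves induced by $E'\to E$. All monoids here are grouplike, so realization preserves the fiber products involved \cite[Appendix B]{BF}. Therefore $BE'\to BE$ is a torsor under the fiberwise abelian group $B(E\ltimes M)\to BE$, whose fiber is $BM$. This fiberwise group is pulled back from $BE_1^{n,k}$.

The construction is compatible with increasing $n$, the map of bimodules being $m\mapsto m\oplus0$. In the colimit we obtain a connective local system $\bM_c^k$ on $X_1^k$, with fiber $\colim_nM_c^{n,k}$, such that
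\begin{equation}\label{TOWER EQ}
X_c^k\to X_{c-1}^k\ \text{ is a torsor under the pullback of }\ \Sigma\bM_c^k .
\end{equation}
The group $\GL(R)$ acts on the homotopy groups of $\bM_c^k$ by conjugation.

Suspension gives a map of linear extensions: $\sigma(f+m)=\sigma f+\sigma m$. Here $\sigma m$ is the composite of $m\otimes S^1$ with the assembly map of $L_c$. So $\sigma$ is a map of torsors, covering a map of local systems $\bM_c^k\to\sigma^\ast\bM_c^{k+1}$. Let $\bJ_c^k$ be the cofiber of this last map.
\end{nn}

\begin{lemma}\label{EXCESS LEMMA}
We have $\bM_c^k\in\VV_0(X_1^k)$. The local system $\bJ_c^k$ is connected and belongs to $\VV_1(X_1^k)$.
\end{lemma}

\begin{proof}
Let $U',U,U_1,\dots,U_q$ range over the modules $V_1^{n,k}$, $n\geq0$, regarded as objects of $\PP$. We have $\pi_i\bM_c^k=\Phi_\infty$ for
$$\Phi(U',U)=\pi_i\Map(U',L_c(U)).$$
This functor has type $(1,1)$, which proves the first claim.

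The fiber of $\sigma^\ast\bM_c^{k+1}$ is the colimit of the bimodules $\Map(U\otimes S^1,L_c(U\otimes S^1))$. Filter them by the sub-bimodules $\Map(U\otimes S^1,\sk_q)$, using (\ref{SKEL NN}). All $\sk_q$ are $k$-connected, so the functor $\Map(U\otimes S^1,-)$ is exact on this filtration. The map from $\Map(U,L_c(U))$ is an equivalence onto the term with $q=1$.

Hence $\bJ_c^k$ has a finite filtration whose quotients are indexed by $q\geq2$. By (\ref{SKEL EQ}), the $i$-th homotopy group of the $q$-th quotient is $\Phi_\infty$ for
$$\Phi(U';U_1,\dots,U_q)=\pi_{i+1-q}\Map\big(U',\cre_qL_c(U_1,\dots,U_q)\big).$$
This functor has type $(1,q)$, so its excess is positive. It vanishes for $i<q-1$, and in particular for $i=0$.
\end{proof}

\begin{lemma}\label{TAME LEMMA}
For $c<\infty$ the space $X_c^k$ is tame.
\end{lemma}

\begin{proof}
The homotopy fiber of $X_1^k\to B\GL(R)$ is simply connected. For $i\geq1$ its $(i+1)$-st homotopy group is $\Phi_\infty$, where $\Phi(U',U)=\pi_i\Map(U',U)$ has type $(1,1)$. So each stage of the relative Postnikov tower is a torsor under a connected member of $\VV_0$. By Corollary \ref{VANISH COR} and Proposition \ref{TAME PROP}(i) all stages are tame. Since the connectivity of the maps to these stages tends to infinity, $X_1^k$ is tame.

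The general case follows by induction on $c$ from (\ref{TOWER EQ}), Lemma \ref{EXCESS LEMMA} and Proposition \ref{TAME PROP}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN THM}]
For $1\leq j\leq c$ form the homotopy pullback
$$Y_j=X_j^k\times_{X_j^{k+1}}X_c^{k+1}.$$
Then $Y_c\simeq X_c^k$ and $Y_1\simeq X_c^{k+1}$, and $\sigma$ is the composite $Y_c\to Y_{c-1}\to\dots\to Y_1$. The map $Y_j\to Y_{j-1}$ is a base change of
\begin{equation}\label{STEP EQ}
X_j^k\longrightarrow X_{j-1}^k\times_{X_{j-1}^{k+1}}X_j^{k+1}.
\end{equation}
This is a map of torsors over $X_{j-1}^k$, covering the map $\Sigma\bM_j^k\to\Sigma\sigma^\ast\bM_j^{k+1}$ of connected local systems. The fiber of the latter map is $\bJ_j^k$, which is connected. So (\ref{STEP EQ}) is a torsor under the pullback of $\bJ_j^k$, and the same is true of $Y_j\to Y_{j-1}$.

The space $Y_1$ is tame by Lemma \ref{TAME LEMMA}. Since $\bJ_j^k\in\VV_1\subseteq\VV_0$, Proposition \ref{TAME PROP} shows inductively that each $Y_j$ is tame and that each map $Y_j\to Y_{j-1}$ is a homology isomorphism.
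\end{proof}

\section{Comparison with $A$-theory}\label{COMP SEC}

In this section and the next $\Lambda=\Z$. Kan's loop group functor identifies connected pointed $G$-spaces with simplicial groups with a $G$-action, compatibly with suspension. It sends $G_+\wedge\bigvee_nS^{k+1}$ to $V_\infty^{n,k}$. Therefore
\begin{equation}\label{KAN EQ}
E_\infty^{n,k}\simeq\hAut_\ast^G\big(G_+\wedge\textstyle\bigvee_nS^{k+1}\big),
\end{equation}
and \cite[Theorem 2.2.1]{Wal} gives $\KK_\infty^\infty(G)\simeq A(BG)$. Using Theorem \ref{MAIN THM} we obtain infinite loop maps
$$\lambda_c\colon A(BG)\simeq\KK_\infty^\infty(G)\longrightarrow\KK_c^\infty(G)\xleftarrow{\ \simeq\ }\KK_c^0(G),$$
compatible as $c$ varies. The map $\lambda_1$ is the usual linearization map to the $K$-theory of $\Z[G]$.

\begin{theorem}[Curtis \cite{Cur}]
If $V$ is an $s$-connected free simplicial group with $s\geq0$, then $\gamma_iV$ is $(s+\lceil\log_2i\rceil)$-connected.
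\end{theorem}

\begin{theorem}\label{COMP THM}
Let $G$ be a simplicial group.
\begin{itemize}
\item[(i)] The map $\lambda_c\colon A(BG)\to\KK_c^0(G)$ is $(r(c)+1)$-connected.
\item[(ii)] For $k\geq1$ the map $\KK_\infty^k(G)\to A(BG)$ is an equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k\geq1$. By Lemma \ref{PREIMAGE LEMMA} the fibers of $E_\infty^{n,k}\to E_c^{n,k}$ are copies of $(\Omega^k\gamma_{c+1}V_\infty^{n,k})^n$. The simplicial group $V_\infty^{n,k}$ is free and $(k-1)$-connected. By the theorem of Curtis these fibers are $(r(c)-1)$-connected. Hence $X_\infty^k\to X_c^k$ is $(r(c)+1)$-connected, and so is
$$\KK_\infty^k(G)\to\KK_c^k(G).$$
Letting $k$ tend to infinity gives (i).

By Theorem \ref{MAIN THM} the targets of these maps do not change with $k$. It follows that $\KK_\infty^k(G)\to\KK_\infty^{k+1}(G)$ is an isomorphism on $\pi_j$ for $j\leq r(c)$. Since $c$ is arbitrary, this gives (ii).
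\end{proof}

Taking $G=\pi$ in part (i) proves Theorem \ref{INT NIL THM}. Part (ii) together with (\ref{KAN EQ}) is Theorem \ref{INT SPH THM}.

\begin{remark}
For the trivial group and $c\geq4$ we get $\pi_3B\Gamma_c^+\cong\pi_3A(\ast)$. By \cite{BoW} this group is $\Z/24\oplus\Z/2$. For $c=1$ we have instead $K_3(\Z)=\Z/48$.
\end{remark}

\section{The nilpotent torsion}\label{TORSION SEC}

Let $N$ be a compact connected smooth manifold and let $G$ be a simplicial group with $BG\simeq N$. If $N$ is aspherical we take $G=\pi_1N$.

Permuting generators and translating them by elements of $G$ gives homomorphisms $\Sigma_n\wr G\to E_c^{n,0}$. The group completion of $\coprod_nB(\Sigma_n\wr G)$ is $Q(N_+)$ by the Barratt--Priddy--Quillen--Segal theorem. We obtain compatible maps
$$\iota_c\colon Q(N_+)\to\KK_c^0(G),\qquad 1\leq c\leq\infty .$$
The composite of $\iota_\infty$ with $\KK_\infty^0(G)\to A(N)$ is the unit map $\iota$. By construction $\lambda_c\circ\iota\simeq\iota_c$, through a preferred homotopy.

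Bundles of $h$-cobordisms on $N$ are classified by a space $H(N)$, and $\HH(N)=\hocolim_jH(N\times I^j)$. A \emph{stable class} of such bundles over a finite complex $B$ is an element of $[B,\HH(N)]$. The stable parametrized $h$-cobordism theorem \cite{WJR} gives an equivalence $\HH(N)\simeq\hofib(\iota)$.

\begin{definition}
The \emph{Whitehead space of class $c$} is $\Wh_c(N)=\hofib(\iota_c)$. The \emph{nilpotent torsion} is the map
$$\tau_c\colon\HH(N)\to\Wh_c(N)$$
induced by $\lambda_c$.
\end{definition}

The ring map $\Z[G]\to\R$ induces a map from $\Wh_1(N)$ to the space $\Wh^{\R}(N)=\hofib(Q(N_+)\to K(\R))$ of \cite{BDKW}.

\begin{theorem}\label{TORSION THM}
The map $\tau_c$ is $r(c)$-connected, and $\HH(N)\simeq\holim_c\Wh_c(N)$. If $B$ is a finite complex of dimension $b$ and $c\geq2^b$, then $\tau_c$ gives a bijection
$$\{\text{stable classes of bundles of $h$-cobordisms on $N$ over $B$}\}\ \cong\ [B,\Wh_c(N)].$$
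If also $\dim N\geq\max(2b+7,3b+4)$, then stable classes can be replaced by isomorphism classes.
\end{theorem}

\begin{proof}
The homotopy fiber of $\tau_c$ is the loop space of the homotopy fiber of $\lambda_c$. By Theorem \ref{COMP THM} it is $(r(c)-1)$-connected. This proves the first statement.

The condition $c\geq2^b$ means that $r(c)\geq b+1$, so obstruction theory gives the bijection. Under the last assumption, Igusa's stability theorem \cite{IgStab} shows that $H(N)\to\HH(N)$ is $(b+1)$-connected.
\end{proof}

For $b=0$ and $c=1$ this is the classical classification by Whitehead torsion. When $N$ is a disc we can replace $Q_0(S^0)$ by $B\Aut(F_\infty)^+$, by \cite{Gal}. This describes the stable $h$-cobordism space in terms of free groups alone.

\begin{corollary}
There is an equivalence
$$\HH(\ast)\simeq\holim_c\ \hofib\Big(B\Aut(F_\infty)^+\longrightarrow B\Aut(F_\infty/\gamma_{c+1})^+\Big),$$
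where $\Aut$ denotes the colimit of the automorphism groups over finite ranks.
\end{corollary}

\section{Free pro-$p$ groups}\label{PROP SEC}

Now let $\Lambda=\Fp$, let $G$ be trivial, and write $\Sph_c=\Sph_c(G)$. Then $X_c^0=B\Gamma_c^{(p)}$. By Theorem \ref{MAIN THM} the space $(B\Gamma_c^{(p)})^+$ is the base point component of $K(\Sph_c)$.

\begin{theorem}\label{PROP THM}
There are equivalences
$$\holim_c\,\big((B\Gamma_c^{(p)})^+\big)^\wedge_p\ \simeq\ \Omega_0^\infty\TC(\Sph)^\wedge_p\ \simeq\ \big(Q_0(S^0)\times\Omega_0^\infty\Sigma\,\mathbb{CP}_{-1}^\infty\big)^\wedge_p ,$$
and $\colim_cH^\ast(\Gamma_c^{(p)};\Fp)$ is the mod $p$ cohomology of this space.
\end{theorem}

The second equivalence is the computation of B\"okstedt, Hsiang and Madsen \cite{BHM}. For the remaining statements we need two lemmas.

\begin{lemma}\label{PRO LEMMA}
The groups $\pi_j\Sph_c$ are finite $p$-groups, and $\pi_0\Sph_c$ is cyclic. The unit map $\Sph\to\holim_c\Sph_c$ is a $p$-completion.
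\end{lemma}

\begin{proof}
The simplicial group $V_c(S^k)$ is degreewise a finite $p$-group. It has a finite filtration with quotients $L_i(V_1(S^k))$. By (\ref{SKEL NN}), suspension is an isomorphism on $\pi_{k+j}$ of each quotient for $k>j$. Hence
$$\pi_j\Sph_c=\pi_{k+j}V_c(S^k)\qquad\text{for all $c$ and all $k>j+1$.}$$
This gives finiteness.

For fixed $k\geq1$ the limit $\lim_cV_c(S^k)$ is the degreewise pro-$p$ completion of $F(S^k)\simeq\Omega S^{k+1}$. Its homotopy groups are $\pi_\ast(\Omega S^{k+1})\otimes\Z_p$ by \cite[Chapters IV and VI]{BK}. Taking $k$ large proves the last statement. Finally, the maps $\pi_0\Sph_{c+1}\to\pi_0\Sph_c$ are onto by (\ref{SKEL NN}), so each $\pi_0\Sph_c$ is a quotient of $\Z_p$.
\end{proof}

\begin{lemma}\label{FINITE LEMMA}
The homotopy groups of $(B\Gamma_c^{(p)})^+$ are finite.
\end{lemma}

\begin{proof}
Since this space is a connected infinite loop space, it suffices to show that $H_j(\Gamma_c^{(p)};\Z)$ is finite for $j>0$. We show at the same time that $H_j(\Gamma_c^{(p)};B_\infty)$ is finite for all $j$ and every polynomial bifunctor $B$ with finite values.

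For $c=1$ both claims follow from twisted homological stability for the finite groups $\GL_n(\Fp)$ \cite{vdK}. For the inductive step use the Hochschild--Serre spectral sequence of $\Gamma_c^{(p)}\to\Gamma_{c-1}^{(p)}$. The kernel is $M_\infty$, where $M(U',U)=\Hom(U',L_cU)$. The bifunctors $H_i(M;B)$ for $i\geq0$, and $H_i(M;\Z)$ for $i>0$, are again polynomial with finite values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PROP THM}]
By Lemma \ref{PRO LEMMA} the map $\pi_0\Sph_c\to\pi_0\Sph_1=\Fp$ is onto with nilpotent kernel. The Dundas--Goodwillie--McCarthy theorem \cite{DGM} then shows that the cyclotomic trace $K(\Sph_c)^\wedge_p\to\TC(\Sph_c)^\wedge_p$ has the same cofiber as the trace for $\Fp$. That cofiber is $\Sigma^{-1}H\Z_p$ \cite{HM}. Therefore
$$\big((B\Gamma_c^{(p)})^+\big)^\wedge_p\simeq\Omega_0^\infty\TC(\Sph_c)^\wedge_p .$$

A tower of finite groups with finite limit is pro-isomorphic to its limit. So by Lemma \ref{PRO LEMMA} the cofibers of $\Sph/p\to\Sph_c/p$ form a tower of connective spectra whose homotopy groups are pro-zero. This property is preserved by smashing with a tower of connective spectra. It follows that $\Sph\to\Sph_c^{\wedge i}$ is a pro-isomorphism on mod $p$ homotopy groups for each $i$. Only finitely many skeleta of the cyclic bar construction matter in a given degree, so the same holds for $\THH(\Sph)\to\THH(\Sph_c)$. Thus
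$$\THH(\Sph)^\wedge_p\simeq\holim_c\THH(\Sph_c)^\wedge_p .$$

After $p$-completion, $\TC$ of a connective ring spectrum is built by finite limits from the homotopy fixed points and the homotopy orbits of the circle action on $\THH$ \cite{NS}. Both constructions commute with limits of towers of connective spectra. Hence $\TC(\Sph)^\wedge_p\simeq\holim_c\TC(\Sph_c)^\wedge_p$. By Lemma \ref{FINITE LEMMA} there are no $\lim^1$ terms in the relevant degrees, and we obtain the first equivalence.

For $j>0$ the group $P_j=\pi_j\TC(\Sph)^\wedge_p$ is a finitely generated $\Z_p$-module. We have shown that it is the limit of the finite $p$-groups $\pi_j((B\Gamma_c^{(p)})^+)^\wedge_p$. So this tower is pro-isomorphic to $\{P_j/p^i\}_i$. For such a module
$$\colim_iH^\ast(K(P_j/p^i,j);\Fp)\cong H^\ast(K(P_j,j);\Fp).$$
The statement about cohomology now follows by induction up the Postnikov towers, using the Serre spectral sequence.
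\end{proof}

\appendix
\section{Homology of torsors}

An augmented commutative ring spectrum $S$ has a natural multiplicative filtration $S=I^0\leftarrow I^1\leftarrow\cdots$ by the derived powers of its augmentation ideal; see \cite{HaHe,KP}. We use three of its properties:
\begin{itemize}
\item[--] $I^i/I^{i+1}\simeq(\mathrm{TAQ}(S)^{\wedge i})_{h\Sigma_i}$, where $\mathrm{TAQ}(S)$ is the spectrum of derived indecomposables;
\item[--] each $I^i$ is an $S$-module, and the action of $S$ on $I^i/I^{i+1}$ factors through $I^0/I^1=\Sph$;
\item[--] if $I^1$ is connected then $I^i$ is $(i-1)$-connected.
\end{itemize}
For a connective spectrum $D$ and $S=\Sigma^\infty_+\Omega^\infty D$ there is a natural equivalence $\mathrm{TAQ}(S)\simeq D$ \cite{BM}.

\begin{lemma}\label{TORSOR LEMMA}
Let $D$ be a connected spectrum and let $T$ be a principal homogeneous space of $\Omega^\infty D$. There is a filtration $\Sigma^\infty_+T=T^0\leftarrow T^1\leftarrow\cdots$, natural in the pair $(D,T)$, such that $T^i$ is $(i-1)$-connected and
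$$T^i/T^{i+1}\simeq(D^{\wedge i})_{h\Sigma_i}.$$
The map $T^0\to T^0/T^1=\Sph$ is induced by $T\to\ast$.
\end{lemma}

\begin{proof}
Let $S=\Sigma^\infty_+\Omega^\infty D$, and put $T^i=I^i\wedge_S\Sigma^\infty_+T$. A point of $T$ identifies $\Sigma^\infty_+T$ with $S$ as a module, which gives the connectivity statement. Since the homotopy orbit space of $T$ is contractible, $\Sph\wedge_S\Sigma^\infty_+T\simeq\Sph$, with no choices involved. Therefore
$$T^i/T^{i+1}\simeq(I^i/I^{i+1})\wedge\big(\Sph\wedge_S\Sigma^\infty_+T\big)\simeq(D^{\wedge i})_{h\Sigma_i}. \qedhere$$
\end{proof}

By naturality the lemma applies fiberwise to a torsor under a connected local system. This is the form used in Proposition \ref{TAME PROP}.

\end{document}
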